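\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmid}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\any}{{\ast}}

\begin{document}

\title[The finite basis theorem for flat semirings $S(W)$]
{A short proof of the finite basis theorem for flat semirings $S(W)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Zhou proved that the flat semiring $S(W)$ of an arbitrary nonempty
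set $W$ of nonempty words is finitely based exactly when no word of $W$
repeats a letter between its first and last positions. We give a short,
elementary proof of this theorem. Nonfinite basability follows, without
hypergraphs or a division into cases, from one explicit family of
identities read off a cycle. Finite basability follows by applying
Dickson's lemma directly to identities.
\end{abstract}

\maketitle

\section{Introduction}

An algebra $(S,+,\cdot)$ is an \emph{additively idempotent semiring},
briefly an \emph{ai-semiring}, if addition is a semilattice operation and
multiplication is associative and distributes over addition on both sides.
The signature has no constants. We call $S$ \emph{finitely based} if all its
identities follow from finitely many of them, and \emph{nonfinitely based}
if they do not. Dolinka~\cite{dol07} showed that a finite ai-semiring can be
nonfinitely based. Many of the later examples~\cite{jac,jrz} are
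\emph{flat}: they have a multiplicative zero $0$, which is also the sum of
any two different elements.

Words supply a natural family of flat semirings. For an alphabet $A$ and a
nonempty set $W\subseteq A^+$, write $W^{\leq}$ for the set of nonempty
contiguous subwords of members of $W$. The flat semiring $S(W)$ has universe
$W^{\leq}\cup\{0\}$. The product of two words is their concatenation if this
lies in $W^{\leq}$, and is $0$ otherwise. A word with no repeated letter is
called \emph{linear}.

Jackson, Ren and Zhao~\cite[Problem~7.1]{jrz} asked for which finite sets
$W$ the semiring $S(W)$ is finitely based. Gao, Ren and Zhao~\cite{grz}
proved that it is finitely based if no word of $W$ has more than three
letters, and nonfinitely based if, for example, $W$ is finite and $W^{\leq}$
contains a fourth power. Wang and Wang~\cite{ww} found explicit finite bases
when all words of $W$ are linear. Gao, Ren and Zhou~\cite{grzhou} showed
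that there is no finite basis when $W^{\leq}$ contains a $k$th power for
every $k$. The complete answer is due to Gao and
Zhou~\cite[Theorem~1.1]{gz}. Following them, we call $a_2\cdots a_{d-1}$ the
\emph{strict interior} of the word $a_1\cdots a_d$; it is empty when
$d\leq2$.

\begin{theorem}[Gao and Zhou]\label{thm:main}
For a nonempty set $W\subseteq A^+$, finite or infinite, each of the
following statements implies the others:
\begin{enumerate}[$(1)$]
\item $S(W)$ is finitely based;
\item all words of $W$ have linear strict interior;
\item the identity $xyz+uyv\approx xyz+uyv+uyz$ holds in $S(W)$;
\item the identities $xy^2z\approx0$ and $xyzyt\approx0$ hold in $S(W)$.
\end{enumerate}
\end{theorem}

Our purpose is to prove this theorem more simply. Apart from basic
equational logic, the only result we quote is Dickson's lemma.

The proof of $(1)\Rightarrow(2)$ in~\cite{gz} develops the hypergraph method
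of~\cite{jrz}. It uses the Erd\H{o}s--Hajnal theorem, four families of
hypergraph semirings, and five representations in direct powers, chosen
according to the letters around the repetition. We replace all of this by a
cycle of length $2n$ in which opposite edges carry the same variable.
Comparing lengths around the cycle forces opposite vertices to take equal
values. Once a pair of opposite edges is removed, the two remaining paths
can use two different occurrences of the repeated letter, and the equality
is no longer forced.

The idea of a twist that cannot be detected locally is familiar from finite
model theory~\cite{cfi}, and odd cycles have been used in nonfinite basis
proofs for other ai-semirings (see~\cite[Section~3]{odd}, where the argument
is attributed to Ma and Yue). As in~\cite[Proposition~3.12]{gz}, our
identities are verified by showing that two prefixes have equal length. To
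show that they cannot be derived, we use Pol\'ak's syntactic
congruence~\cite{pol}.

For $(2)\Rightarrow(1)$ we keep the combinatorial ideas
of~\cite[Section~4]{gz}: bounding the factors that occur more than once,
copying values between isomorphic components, extending positions along
longest chains, reducing to seven factors, and invoking Dickson's lemma.
The simplification is to apply them to one identity at a time, in the
equational spirit of~\cite{ww}, and to apply Dickson's lemma to the
identities themselves. We then need no subdirectly irreducible algebras,
separating families of maps, representations in direct powers, or
obstructing subsemirings.

Section~\ref{sec:prelim} interprets identities by means of word equations
and shows that (2), (3) and (4) are equivalent. Sections~\ref{sec:negative}
and~\ref{sec:positive}, which are independent of each other, prove the two
remaining implications.

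\section{Preliminaries}\label{sec:prelim}

Let $X$ be a countably infinite set of variables. By distributivity, a
\emph{term} may be regarded as a nonempty finite set of words in $X^+$,
written as their sum. Under union and elementwise product the terms form the
free ai-semiring $P_f(X^+)$~\cite[Theorem~2.5]{kp}. Bold letters denote
words and terms, and $|\bw|$ is the length of a word $\bw$. All derivations
are made relative to the finitely many ai-semiring axioms.

For a word $\bq$ and a term $\bu$, the \emph{inequality} $\bq\preceq\bu$
stands for the identity $\bu\approx\bu+\bq$. Every identity is equivalent to
finitely many inequalities, which say that each word on either side lies
below the other side. The expression $\bu\approx0$ stands for
$\bu z\approx z\bu\approx\bu+z\approx\bu$, with $z$ a new variable. In
$S(W)$ it says that $\bu$ takes no value other than $0$.

From now on $W$ is fixed, and \emph{valid} means true in $S(W)$. A
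\emph{solution} of a term $\bu$ is a homomorphism $X^+\to A^+$ that sends
all words of $\bu$ to one and the same word $\br\in W^{\leq}$. We call $\br$
the \emph{value} of the solution. The next lemma is an elementary instance
of the connection between flat algebras and Horn sentences studied
in~\cite{jac}. We use it without further reference.

\begin{lemma}\label{lem:solutions}
An inequality $\bq\preceq\bu$ is valid if and only if every solution of
$\bu$ sends $\bq$ to its value. If it is valid and $\bu$ has a solution,
then every variable of $\bq$ occurs in $\bu$. Moreover, $\bu\approx0$ is
valid if and only if $\bu$ has no solution.
\end{lemma}

\begin{proof}
A sum in $S(W)$ equals $\br\neq0$ exactly when every summand does. A product
equals $\br$ exactly when its factors are words with concatenation $\br$.
Hence an assignment in $S(W)$ gives $\bu$ the value $\br\neq0$ if and only
if it agrees, on the variables of $\bu$, with a solution of value $\br$.
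Assignments giving $\bu$ the value $0$ always satisfy $\bq\preceq\bu$. This
proves everything, except when $\bu$ has a solution and some variable of
$\bq$ is absent from $\bu$. In that case both sides of the first equivalence
fail: send this variable to $0$, respectively to a very long word.
\end{proof}

For completeness we repeat the easy argument of~\cite[Lemma~2.4]{gz}.

\begin{lemma}\label{lem:equivalence}
Conditions $(2)$, $(3)$ and $(4)$ of Theorem~\ref{thm:main} are equivalent.
\end{lemma}

\begin{proof}
Assume (2). Then every $\br\in W^{\leq}$ has linear strict interior. By
locating the first letter of $\bv$ in that interior, we see that for
nonempty words
\begin{equation}\label{eq:contexts}
 \br=\bp\bv\bs=\bp'\bv\bs'\quad\Longrightarrow\quad
 \bp=\bp'\text{ and }\bs=\bs'.
\end{equation}
This gives (3). It also shows that neither $xy^2z$ nor $xyzyt$ has a
solution, which is (4).

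If (2) fails, there are a word $\bw\in W$, a letter $a$ and nonempty words
$\bp,\bs,\bp',\bs'$ with
\begin{equation}\label{eq:repeat}
 \bw=\bp a\bs=\bp'a\bs',\qquad h:=|\bp'|-|\bp|=|\bs|-|\bs'|>0.
\end{equation}
Then (3) fails because $\bp'a\bs\neq\bw$. So does (4), because $\bw$ is the
value of a solution of $xy^2z$ if $h=1$, and of $xyzyt$ if $h>1$.
\end{proof}

\section{Nonfinite basability}\label{sec:negative}

In this section we assume that condition (2) fails, and we fix
factorizations as in~\eqref{eq:repeat}. Let $n\geq4$ be even. Take distinct
variables $x_i$ $(i\in\mathbb Z_{2n})$ and $y_j$ $(j\in\mathbb Z_n)$. The
index of $y$ is always read modulo $n$, so that $y_{i+n}=y_i$. Put
\[
 \bu_i=\begin{cases}
 x_i\,y_i\,x_{i+1}&\text{if $i$ is even},\\
 x_{i+1}\,y_i\,x_i&\text{if $i$ is odd},
 \end{cases}
 \qquad\qquad
 \bt_n=\sum_{i\in\mathbb Z_{2n}}\bu_i.
\]
The $x_i$ are the vertices of the cycle described in the introduction, and
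$y_i$ labels the edge between $x_i$ and $x_{i+1}$. In every word of $\bt_n$
the vertex with even index comes first. Consider the inequality
\[
 \sigma_n\colon\quad x_n\,y_0\,x_1\preceq\bt_n.
\]

\begin{proposition}\label{prop:valid}
The inequality $\sigma_n$ is valid.
\end{proposition}

\begin{proof}
Let $\varphi$ be a solution of $\bt_n$ with value $\br$, and put
$\delta_i=|\varphi(x_{i+n})|-|\varphi(x_i)|$. Since $\bu_i$ and $\bu_{i+n}$
have the same middle variable, comparing the lengths of their images gives
$\delta_i+\delta_{i+1}=0$. As $n$ is even, $\delta_n=\delta_0$. But
$\delta_n=-\delta_0$ by definition, so $\delta_0=0$. Thus $\varphi(x_0)$ and
$\varphi(x_n)$ are prefixes of $\br$ of the same length. They are therefore
equal, and $\varphi(x_ny_0x_1)=\varphi(\bu_0)=\br$.
\end{proof}

We next show that $\bt_n$ has few other consequences. A
\emph{rearrangement} of a word is obtained by permuting its letters.

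\begin{lemma}\label{lem:consequences}
If $\bv\preceq\bt_n$ is valid, then for some $i\in\mathbb Z_{2n}$ the word
$\bv$ is a rearrangement of $x_iy_ix_{i+1}$ or of $x_{i+n}y_ix_{i+1}$.
\end{lemma}

\begin{proof}
Write $\bw=\bp\bmid\bs'$, so that $|\bmid|=h+1$. Let $\varphi$ send $x_i$ to
$\bp$ for even $i$ and to $\bs'$ for odd $i$, and send every $y_j$ to
$\bmid$. This is a solution of $\bt_n$ with value $\bw$. In particular, all
variables of $\bv$ occur in $\bt_n$. For $j\in\mathbb Z_n$, let $b_j$ count
the occurrences of $y_j$ in $\bv$, and let $c_j$ count those of $x_j$ and
$x_{j+n}$ together.

Fix $j$ and modify $\varphi$ as follows. Send $y_{j-1}$ and $y_j$ to $a$.
Send $x_j$ and $x_{j+n}$ to $\bp'$ if $j$ is even, and to $\bs$ if $j$ is
odd. By~\eqref{eq:repeat}, this is again a solution with value $\bw$. The
length of the image of $\bv$ has changed by $h(c_j-b_{j-1}-b_j)$, so
\[
 c_j=b_{j-1}+b_j\qquad(j\in\mathbb Z_n).
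\]
Put $b=\sum_jb_j$. The $c_j$ with even $j$ add up to $b$, and so do those
with odd $j$. Hence
$|\bw|=|\varphi(\bv)|=b(|\bp|+|\bmid|+|\bs'|)=b|\bw|$, and $b=1$. Thus, for
some $j$, the word $\bv$ consists of $y_j$, one of $x_j,x_{j+n}$, and one of
$x_{j+1},x_{j+n+1}$. Take $i=j$ or $i=j+n$ so that the last of these is
$x_{i+1}$.
\end{proof}

Let $C_n$ be the set of words $\bv$ such that $\bv\preceq\bt_n$ is valid and
$\bv$ is a rearrangement of some $\bu_i$. Then $\bt_n\subseteq C_n$, whereas
$x_ny_0x_1\notin C_n$.

\begin{lemma}\label{lem:closed}
If a term $\bt\subseteq C_n$ has fewer than $n$ words and $\bv\preceq\bt$ is
valid, then $\bv\in C_n$.
\end{lemma}

\begin{proof}
Each word of $\bt$ contains just one of the $n$ edge variables, so some
$y_j$ is absent from $\bt$. Put
$I=\{j+1,\ldots,j+n\}\subseteq\mathbb Z_{2n}$. If $y_i\neq y_j$, then $i$
and $i+1$ are both inside $I$ or both outside it.

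Define two solutions $\alpha,\beta$ of $\bt_n$ by
\[
\begin{array}{c|ccc}
 &x_i\ (i\text{ even})&y_i&x_i\ (i\text{ odd})\\ \hline
\alpha&\bp&a&\bs\\
\beta&\bp'&a&\bs'
\end{array}
\]
Both have value $\bw$, so both send every word of $C_n$ to $\bw$. Let
$\gamma$ agree with $\alpha$ on the $x_i$ with $i\in I$, and with $\beta$ on
all other variables. On each word of $\bt$ it agrees with $\alpha$ or with
$\beta$. It is therefore a solution of $\bt$ with value $\bw$. It follows
that $\gamma(\bv)=\bw$ and that $y_j$ does not occur in $\bv$.

By transitivity, $\bv\preceq\bt_n$ is valid. If $\bv\notin C_n$, then by
Lemma~\ref{lem:consequences} it is a rearrangement of $x_{i+n}y_ix_{i+1}$,
where $y_i\neq y_j$. The indices $i+n$ and $i+1$ have opposite parity, and
exactly one of them is in $I$. So $|\gamma(\bv)|$ is either
$|\bp|+1+|\bs'|=|\bw|-h$ or $|\bp'|+1+|\bs|=|\bw|+h$, a contradiction.
\end{proof}

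\begin{theorem}\label{thm:negative}
If the strict interior of some word of $W$ is not linear, then $S(W)$ has no
finite basis.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a finite set of valid inequalities. Choose $k$ such that, in
every member $\bq\preceq\bu$ of $\Gamma$, all words have length at most $k$
and $\bu$ has at most $k$ words. Take an even $n\geq4$ with $n>k^{k+1}$. By
Proposition~\ref{prop:valid}, it suffices to show that $\sigma_n$ does not
follow from $\Gamma$.

For terms $\bt,\bt'$, write $\bt\sim\bt'$ if
\[
 \bb\bt\bc\subseteq C_n\iff\bb\bt'\bc\subseteq C_n
 \qquad\text{for all }\bb,\bc\in X^*.
\]
A union is contained in $C_n$ exactly when each of its parts is, so $\sim$
is a congruence on $P_f(X^+)$. The quotient violates $\sigma_n$, since $C_n$
contains $\bt_n$ but not $\bt_n+x_ny_0x_1$.

To see that the quotient satisfies a member $\bq\preceq\bu$ of $\Gamma$, let
$\theta$ substitute terms for variables, and suppose that
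$\bb\theta(\bu)\bc\subseteq C_n$. We must show that every word $\bv$ of
$\bb\theta(\bq)\bc$ is in $C_n$. Such a word is formed by choosing a word of
$\theta(x)$ for each occurrence of each variable $x$ in $\bq$. Let
$\theta'(x)$ consist of the words so chosen, or of any one word of
$\theta(x)$ if $x$ is absent from $\bq$. Each $\theta'(x)$ has at most $k$
words. Hence $\bb\theta'(\bu)\bc$ is a subset of $C_n$ with at most
$k\cdot k^k<n$ words. Since $\bv$ is a word of $\bb\theta'(\bq)\bc$, the
inequality $\bv\preceq\bb\theta'(\bu)\bc$ is valid. Lemma~\ref{lem:closed}
now gives $\bv\in C_n$.
\end{proof}

\section{Finite basability}\label{sec:positive}

We now assume that all words of $W$, and hence of $W^{\leq}$, have linear
strict interior. We begin by describing the basis.

A \emph{template} is an inequality in at most $11000$ variables whose words
all have length at most $7$. (All that matters about these bounds is that
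they are fixed and large enough.) A \emph{subdivision} of a template is
obtained by replacing its variables with nonempty linear words, no two of
which share a variable. In particular, a template is a subdivision of
itself. Let $\Sigma$ be the set of all valid subdivisions of templates; the
templates themselves need not be valid.

\begin{lemma}\label{lem:dickson}
The set $\Sigma$ is equivalent to a finite subset of itself.
\end{lemma}

\begin{proof}
Up to renaming variables there are finitely many templates. Fix one, with
$s$ variables. Up to renaming, its subdivisions are indexed by the vectors
in $\mathbb N^s$ that list the lengths of the replacing words. If one vector
is coordinatewise below another, then the second subdivision is a
substitution instance of the first. Dickson's lemma~\cite{dickson} states
that every subset of $\mathbb N^s$ has only finitely many coordinatewise
minimal elements. So all valid subdivisions of the template follow from the
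finitely many minimal valid ones.
\end{proof}

To prove that $\Sigma$ is a basis, we need the following form of the
observations on words in~\cite[Section~4]{gz}. Each star denotes some
nonempty word, and different stars may denote different words.

\begin{lemma}\label{lem:words}
Let $\br\in W^{\leq}$. Each of the following conditions is satisfied by at
most one nonempty word $\be$:
\begin{enumerate}[\upshape(i)]
\item $\br=\be\any=\any\be\any$;
\item $\br=\any\be=\any\be\any$;
\item $\br=\be\any\any=\any\be$;
\item $\br=\be\any=\any\any\be$;
\item $\br=\be\any=\any\be$ and $\be=\any\any$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a second letter of $\be$ would occur twice in the strict interior of
$\br$, so $\be$ is the first letter of $\br$. Condition (ii) is symmetric.
In (iii)--(v) the word $\be$ is both a proper prefix and a proper suffix of
$\br$, and the same argument gives $|\be|\leq2$. This settles (v). If two
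words satisfy (iii), or two satisfy (iv), then one is a letter $a$. The
other has length two and begins and ends with $a$, so it is $aa$. The
condition then forces $|\br|\geq4$, so the second and the penultimate
positions of $\br$ are distinct interior positions carrying $a$. This is
impossible.
\end{proof}

Suppose, for a contradiction, that some valid inequality $\bq\preceq\bu$
does not follow from $\Sigma$. This assumption remains in force until
Theorem~\ref{thm:positive}. Let $Y$ be the finite set of variables of $\bq$
and $\bu$, and put
\[
 U=\{\bv\in Y^+\mid \bv\preceq\bu\text{ follows from }\Sigma\}.
\]
Then $\bu\subseteq U$ and $\bq\notin U$. Every solution of $\bu$ sends all
words of $U$ to its value. For every homomorphism
$\theta\colon X^+\to Y^+$, transitivity gives
\begin{equation}\label{eq:closure}
 (\bv\preceq\bt)\in\Sigma\ \text{ and }\ \theta(\bt)\subseteq U
 \quad\Longrightarrow\quad\theta(\bv)\in U.
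\end{equation}

If a term $\bt$ has no solution and $x_0$ is a new variable, then
$x_0\preceq\bt$ is valid. When this inequality is a subdivision of a
template, $U$ can contain no image $\theta(\bt)$: otherwise we could take
$\theta(x_0)=\bq$ in~\eqref{eq:closure}. Applied to $xy^2z$ and $xyzyt$, this
remark shows that the words of $U$ have linear strict interior. Thus
\emph{$U$ is finite}. Applied to $xz+xyz$, $x+xy$ and $z+yz$, it shows that
$U$ never contains both $\bb\bc$ and $\bb\bv\bc$ with $\bb,\bc\in Y^*$ and
$\bv\in Y^+$.

A \emph{context} of $\bv\in Y^*$ is a pair $(\bb,\bc)$ of possibly empty
words with $\bb\bv\bc\in U$. We have just seen that the empty word shares no
context with a nonempty word. Two nonempty words that share one context
share all their contexts. This follows from~\eqref{eq:closure} and the valid
templates
\[
 x'y'z'\preceq xyz+xy'z+x'yz',
\]
in which any of $x,z,x',z'$ may be deleted throughout.

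Let $M$ be the syntactic monoid of $U$, that is, the quotient of $Y^*$ that
identifies words with the same contexts. Write $[\bv]$ for the class of
$\bv$. By the preceding paragraph, the class $1$ contains only the empty
word, $U$ is a single class $\omega$, and
\begin{equation}\label{eq:cancel}
 \lambda e\rho=\lambda e'\rho=\omega\quad\Longrightarrow\quad e=e'
 \qquad(\lambda,e,e',\rho\in M).
\end{equation}
Property~\eqref{eq:closure} now says that if $\bv\preceq\bt$ is in $\Sigma$,
then an assignment in $M\setminus\{1\}$ that sends all words of $\bt$ to
$\omega$ also sends $\bv$ to $\omega$.

We treat $\omega$ as if it were a word, using the following terminology.
\begin{itemize}
\item A \emph{factor} is an element $e\neq1$ with $\omega\in MeM$, that is,
the class of a nonempty subword of a word of $U$. Let $d(e)$ be the greatest
length of a word in this class; it exists because $U$ is finite. Put
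$d(1)=0$. Whenever $ee'$ is a factor, $d(ee')\geq d(e)+d(e')$.

\item A \emph{node} is an element $\lambda$ with $\lambda\bar\lambda=\omega$
for some $\bar\lambda\in M$, which is unique by~\eqref{eq:cancel}. Nodes
other than $1$ and $\omega$ are \emph{proper}.

\item An \emph{occurrence} of a factor $e$ is a pair of nodes
$(\lambda,\mu)$, called its \emph{ends}, with $\lambda e=\mu$. The pair
determines $e$, by~\eqref{eq:cancel}. It is \emph{initial} if $\lambda=1$,
\emph{final} if $\mu=\omega$, and \emph{inner} if it is neither.

\item A factor is \emph{special} if it satisfies one of the conditions
(i)--(v) of Lemma~\ref{lem:words}, with $\omega$ in place of $\br$ and with
the stars ranging over $M\setminus\{1\}$.
\end{itemize}
Finally, let $G$ be the directed graph on the proper nodes that has an arc
$\lambda\to\mu$ whenever $\lambda\mu=\omega$. Its components are taken
without regard to the direction of arcs.

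\begin{lemma}\label{lem:structure}
The following statements hold.
\begin{enumerate}[$(1)$]
\item There are at most five special factors.
\item A factor has at most one occurrence of each of the three kinds.
\item A component of $G$ is an isolated node, a loop, a single arc between
two nodes, or a directed cycle of length two.
\item If a nonspecial factor $e$ has more than one occurrence, then its
occurrences are $(1,e)$ and $(\lambda,\omega)$, where $\lambda\to e$ is an
arc of $G$.
\item If $\lambda\to e$ is an arc and $e$ is not special, then neither
$\lambda$ nor $e$ is an end of an inner occurrence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:words}, the template
\[
 y't\preceq yt+xyz+y't'+x'y'z'
\]
is valid. So if $e$ and $e'$ both satisfy (i) in $M$, then
$e'\bar e=\omega=e\bar e$, whence $e=e'$. Conditions (ii)--(v) are handled
in the same way. On the right we write the two factorizations for $y$ and
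the two for $y'$, with a new variable for each star. On the left we write
the first of them with $y'$ in place of $y$, and we conclude
by~\eqref{eq:cancel}. For (v), each of $y,y'$ is replaced by a product of
two new variables.

(2) This is clear for initial occurrences and follows from~\eqref{eq:cancel}
for final ones. If $(\lambda,\mu)$ and $(\lambda',\mu')$ are inner
occurrences of $e$, then $\lambda e\bar\mu=\lambda'e\bar\mu'=\omega$. The
valid template $uyz\preceq xyz+uyv$ gives $\lambda'e\bar\mu=\omega$, and so
$\lambda=\lambda'$.

(3) All in-degrees and out-degrees are at most one, by~\eqref{eq:cancel}.
The template $xt\preceq xy+yz+zt$ is valid, because a solution sends $x$ and
$z$ to prefixes of its value that have equal length. Hence
$\lambda\to\mu\to\nu$ implies $\lambda\bar\nu=\omega$, that is,
$\lambda=\nu$. Only the listed components are possible.

(4) The superadditivity of $d$ shows that $(1,\omega)$ is the only
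occurrence of $\omega$, so $e\neq\omega$. By (2), the occurrences of $e$ are
of different kinds. If one were inner, $e$ would satisfy (i) or (ii). So one
is initial and one is final, as claimed.

(5) We have $\omega=e\bar e=\lambda e$, where $\lambda,\bar e\neq1$. If an
inner occurrence starts at $e$, then $e$ satisfies (iii). If one finishes at
$\lambda$, then $e$ satisfies (iv). If one finishes at $e$, then $e$
satisfies (v). If an inner occurrence $(\lambda,\mu)$ of some $e'$ starts at
$\lambda$, then $e=e'\bar\mu$ by~\eqref{eq:cancel}, and again $e$
satisfies~(v).
\end{proof}

The next lemma is the main step. It replaces $\bu$ by the right-hand side of
a subdivided template.

\begin{lemma}\label{lem:seven}
The term $\bu$ has a solution. Moreover, if $\bv_1,\ldots,\bv_m$ are
nonempty subwords of words of $U$, where $1\leq m\leq7$, and
$\bv_1\cdots\bv_m\preceq\bu$ is valid, then $\bv_1\cdots\bv_m\in U$.
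\end{lemma}

\begin{proof}
Put $e_i=[\bv_i]$; for the first assertion, take $m=0$. Form a set $K$ of
nodes by taking $1$, $\omega$, and the following components of $G$:
\begin{itemize}
\item every component that contains an end of an occurrence of some $e_i$ or
of a special factor;
\item one component of each isomorphism type with an arc that appears in $G$.
\end{itemize}
The first item involves at most $12$ factors, each contributing at most four
proper nodes. Hence $|K|\leq2+12\cdot4\cdot2+3\cdot2=104$. Let $E$ be the
set of factors that have an occurrence with both ends in $K$. Then
$|E|\leq104^2<11000$, and $E$ contains $\omega$ and every $e_i$. Also
$\lambda,\bar\lambda\in E\cup\{1\}$ for all $\lambda\in K$.

For each $e\in E$ choose a linear word $\bz_e$ of length $d(e)$, using
disjoint sets of variables, and let $\bz_1$ be the empty word. Put
\[
 \bt=\sum\{\bz_e\bz_{e'}\bz_{e''}\mid
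       e,e',e''\in E\cup\{1\},\ ee'e''=\omega\}.
\]
Let $\theta$ map each $\bz_e$, letter by letter, to a longest word in the
class $e$. Then $\theta(\bt)\subseteq U$.

\smallskip
\noindent\emph{Claim. For every solution $\psi$ of $\bt$ there is a solution
$\varphi$ of $\bu$ with the same value such that $\varphi(\bv)=\psi(\bz_e)$
whenever $[\bv]=e\in E$.}
\smallskip

The claim implies the lemma. If $\bu$ had no solution, then neither would
$\bt$, and $\theta(\bt)\subseteq U$ would contradict the remark
after~\eqref{eq:closure}. If $\bv_1\cdots\bv_m\preceq\bu$ is valid, then so
is $\bz_{e_1}\cdots\bz_{e_m}\preceq\bt$. The latter is a subdivision of a
template and thus belongs to $\Sigma$. Now~\eqref{eq:closure} gives
$e_1\cdots e_m=\omega$, as required.

To prove the claim, let $\br$ be the value of $\psi$. Write $\br[i,j]$ for
the subword of $\br$ that lies after position $i$ and ends at position $j$.
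We shall assign a position in $\br$ to every node. For $\lambda\in K$ put
$g(\lambda)=|\psi(\bz_\lambda)|$, so that $g(1)=0$ and $g(\omega)=|\br|$. If
$(\lambda,\mu)$ is an occurrence of $e$ with both ends in $K$, then
$\bz_\lambda\bz_e\bz_{\bar\mu}$ and $\bz_\mu\bz_{\bar\mu}$ are words of
$\bt$. Therefore
\begin{equation}\label{eq:onK}
 \psi(\bz_e)=\br[g(\lambda),g(\mu)],\qquad g(\mu)\geq g(\lambda)+d(e).
\end{equation}
For an arbitrary node $\mu$, define
\[
 f(\mu)=\max\{g(\lambda)+d(e)\mid\lambda\in K,\ e\in M,\ \lambda e=\mu\}.
\]
The set is nonempty because $1\in K$. By~\eqref{eq:onK}, $f$ agrees with $g$
on $K$. By the superadditivity of $d$,
\begin{equation}\label{eq:increase}
 f(\lambda)<f(\mu)\quad\text{for every occurrence }(\lambda,\mu).
\end{equation}
In particular, $0<f(\mu)<|\br|$ for every proper node $\mu$.

We make one adjustment. On each component of $G$ that has an arc and lies
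outside $K$, redefine $f$ by copying its values along an isomorphism with a
component inside $K$. No node $e$ of the adjusted component is special,
because its occurrence $(1,e)$ would then put it in $K$. By
Lemma~\ref{lem:structure}(5), no adjusted node is an end of an inner
occurrence. The new values still lie strictly between $0$ and $|\br|$,
so~\eqref{eq:increase} remains true.

For a factor $e$, put $F(e)=\br[f(\lambda),f(\mu)]$, where $(\lambda,\mu)$
is an occurrence of $e$. This nonempty word does not depend on the
occurrence. Indeed, there is nothing to check if $e$ has only one
occurrence, and~\eqref{eq:onK} applies if all its occurrences have their
ends in $K$. Otherwise $e$ is not special, and by
Lemma~\ref{lem:structure}(4) its occurrences are $(1,e)$ and
$(\lambda,\omega)$, for an arc $\lambda\to e$ outside $K$. The values of $f$
on this arc were copied from an arc $\lambda'\to e'$ inside $K$.
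Applying~\eqref{eq:onK} to the occurrences $(1,e')$ and $(\lambda',\omega)$
of $e'$, we obtain
\[
 \br[0,f(e)]=\psi(\bz_{e'})=\br[f(\lambda),|\br|].
\]

If $e$, $e'$ and $ee'$ are factors, an occurrence $(\lambda,\lambda ee')$
splits at the node $\lambda e$, and so $F(ee')=F(e)F(e')$. Put
$\varphi(x)=F([x])$ when $x\in Y$ and $[x]$ is a factor, and define
$\varphi$ arbitrarily on the other variables. Then $\varphi(\bv)=F([\bv])$
whenever $[\bv]$ is a factor. Since $F(\omega)=\br$, and $F(e)=\psi(\bz_e)$
for $e\in E$ by~\eqref{eq:onK}, the claim is proved.
\end{proof}

\begin{theorem}\label{thm:positive}
If all words of $W$ have linear strict interior, then a finite subset of
$\Sigma$ is a basis for $S(W)$ within the class of ai-semirings.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dickson}, it remains to refute the assumption that the
valid inequality $\bq\preceq\bu$ does not follow from $\Sigma$. By
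Lemma~\ref{lem:seven}, $\bu$ has a solution $\varphi$, with value $\br$ say.
So every variable of $\bq$ occurs in $\bu$, and we can write
$\bq=\bv_1\cdots\bv_m$ with each $\bv_i$ a nonempty subword of a word of
$U$. Choose $m$ as small as possible. Since $\bq\notin U$,
Lemma~\ref{lem:seven} gives $m\geq8$.

If $\bv_i$ is a prefix or a suffix of a word of $U$, then $\varphi(\bv_i)$
contains the first or the last letter of $\br$. The words
$\varphi(\bv_2),\ldots,\varphi(\bv_7)$ occupy disjoint parts of the linear
strict interior of $\br=\varphi(\bq)$, so this happens for at most two of
the indices $2,\ldots,7$. One of the pairs $\{2,3\}$, $\{4,5\}$, $\{6,7\}$
avoids these indices; call it $\{i,i+1\}$. Then $U$ contains words
$\bb\bv_i\bc$ and $\bb'\bv_{i+1}\bc'$ with $\bb,\bc,\bb',\bc'$ all nonempty.

By~\eqref{eq:contexts}, every solution $\chi$ of $\bu$ satisfies
\[
 \chi(\bb)=\chi(\bv_1\cdots\bv_{i-1}),\qquad
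 \chi(\bc')=\chi(\bv_{i+2}\cdots\bv_m),
\]
and hence $\chi(\bb\bv_i\bv_{i+1}\bc')=\chi(\bq)$. Thus
$\bb\bv_i\bv_{i+1}\bc'\preceq\bu$ is valid. Its left-hand side is a product
of four subwords of words of $U$, so it belongs to $U$ by
Lemma~\ref{lem:seven}. But then $\bv_i\bv_{i+1}$ is a subword of a word of
$U$, contrary to the minimality of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (1) and (2) are equivalent by Theorems~\ref{thm:negative}
and~\ref{thm:positive}, and the other equivalences are
Lemma~\ref{lem:equivalence}.
\end{proof}

\end{document}
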